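\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HM}{\tfrac12\mathbb{M}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\free}{{\rm free}}
\newcommand{\ret}{{\rm ret}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\Cg}{\mathscr{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title{Light cone interactions of scalar particles:\\
a short existence proof via Newton's shell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lienert and N\"oth have studied a multi-time integral equation for two
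Klein-Gordon particles which interact through a delta distribution on the light cone.
Here we give a one-page proof of their existence and uniqueness theorem. After one
substitution, the most singular part of the equation is bounded by the Coulomb potential
of a spherical shell, and Newton's theorem finishes the estimate. The same theorem
controls the mass terms. No distinction between timelike and spacelike configurations is
needed. All four operator bounds improve, the condition on the weight parameter
disappears, and exponential weights become admissible for massive particles. Separately,
we show that the Banach space in the original statement has to be enlarged, since the
interaction creates a discontinuity at coinciding points. The theorem holds, in the
original norm, for functions which are continuous elsewhere.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

This paper is concerned with the equation
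\begin{equation}\label{eq:inteq}
\psi(x,y)=\psi^\free(x,y)+\frac{\lambda}{4\pi}\int d^4x'\,d^4y'\;
G_1^\ret(x-x')\,G_2^\ret(y-y')\,\delta\big((x'-y')^2\big)\,\psi(x',y')
\end{equation}
for a complex wave function of two points of the half-space $\HM=[0,\infty)\times\R^3$.
We write $x=(x^0,\vx)$ and $x^2=(x^0)^2-|\vx|^2$. The number $\lambda>0$ is the coupling,
$G_k^\ret$ is the retarded Klein-Gordon Green's function of mass $m_k\geq0$, and
$\psi^\free$ is given. Physically, $\psi^\free$ is a free solution and carries the initial
data.

Eq.~\eqref{eq:inteq} is a relativistic model of two particles which act on each other
with a time delay and without a mediating field. Its kernel contains a product of three
distributions concentrated on light cones, so that even the boundedness of the integral
operator is in question. Our aim is to show that there is an elementary reason for it. One
Green's function turns the interaction into a Coulomb singularity, the other averages this
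singularity over a sphere, and the potential of a uniformly charged sphere is bounded.

\subsection{Previous works}

The equation was proposed by Lienert \cite{L18}. Lienert and Tumulka proved existence and
uniqueness with the delta distribution replaced by a bounded or weakly singular kernel,
including kernels of Coulomb type \cite{LT19a}. They also explained the initial time as a
Big Bang \cite{LT19b}. Dirac particles are treated in \cite{LN21,L22}.

The equation \eqref{eq:inteq} itself was solved by Lienert and N\"oth \cite{LN20}; see also
the dissertation \cite{N21}. We know of no other proof. They split the integral operator
as $A=A_0+A_1+A_2+A_{12}$ and use a supremum norm with weight $g(x^0)g(y^0)$. Their main
result \cite[Thm.~3.3]{LN20} states that for $g(t)=(1+\alpha t^2)e^{\alpha t^2/2}$,
$\alpha>0$,
\begin{equation}\label{eq:old}
\|A_0\|\leq\frac{\lambda}{32\pi\alpha},\qquad
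\|A_k\|\leq\frac{5\lambda m_k^2}{16\pi\alpha^2}\quad(k=1,2),\qquad
\|A_{12}\|\leq\frac{\lambda m_1^2m_2^2}{80\pi\alpha^3},
\end{equation}
and that \eqref{eq:inteq} is uniquely solvable whenever these four bounds add up to less
than one. Most of their proof is devoted to $A_0$. It determines the exact domain of
integration case by case, and then removes an apparent singularity $1/|\vx-\vy|$ through
cancellations between the resulting terms. The mass terms need separate calculations and
estimates of the Dawson function.

From \cite{LN20} we take the definition of the operators, the weight, its iterated
integrals, and the observation that the angular density in $A_0$ is a derivative. The use
of weighted norms to obtain a contraction goes back to Bielecki \cite{B56} and was applied
to multi-time equations in \cite{LN21}. What is new here is to enlarge the domain of
integration at the very first step and to apply Newton's theorem, to the massless and the
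massive terms alike. No estimate from the works above is used.

\subsection{Overview of the paper}

Sec.~\ref{sec:form} defines the operators and the Banach space. Sec.~\ref{sec:results}
states the results. The main one is Thm.~\ref{thm:main}, which gives \eqref{eq:old} with
smaller constants and unique solvability for every $\alpha>0$. Its complete proof occupies
Secs.~\ref{sec:pf1} and \ref{sec:pf2}.

Our statement departs from that of \cite{LN20} in one respect. There, solutions are sought
in the completion of the Schwartz functions, but it is not checked that $A$ preserves this
space, and in fact it does not. We therefore work in a larger space.
Thm.~\ref{thm:space} shows that an enlargement is unavoidable, and that it suffices to
give up continuity at $x=y$. This supplement is proved in Sec.~\ref{sec:pf3} and is not
needed for Thm.~\ref{thm:main}. Sec.~\ref{sec:concl} contains the conclusions.

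\section{Precise formulation of the problem}\label{sec:form}

Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^3$, and let $H$
be the Heaviside function. The Green's functions are
\[
G_k^\ret(x)=\frac{\delta(x^0-|\vx|)}{4\pi|\vx|}+T_k(x),\qquad
T_k(x)=-\frac{m_k}{4\pi}\,H(x^0-|\vx|)\,\frac{J_1(m_k\sqrt{x^2})}{\sqrt{x^2}}.
\]
The standard bound $|J_1(t)|\leq|t|/2$ for real $t$ gives
\begin{equation}\label{eq:tail}
|T_k(x)|\leq\frac{m_k^2}{8\pi}\,H(x^0-|\vx|).
\end{equation}

\paragraph{The integral over $x'$.}
Fix $x,y'\in\HM$ and put $b=x-y'$. In the delta part of $G_1^\ret$, write
$x'=x+r(-1,\omega)$. The measure is then $r\,dr\,d\sigma(\omega)$, and
$(x'-y')^2=b^2-2r(b^0+\vb\cdot\omega)$. Eliminating $r$ leads to the definition
\begin{equation}\label{eq:P}
(P\psi)(x,y')=\int d\sigma(\omega)\,\frac{|b^2|\;1_{0<r<x^0}}{4(b^0+\vb\cdot\omega)^2}\;
\psi\big(x+r(-1,\omega),y'\big),\qquad r=\frac{b^2}{2(b^0+\vb\cdot\omega)}.
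\end{equation}
The integrand is zero by convention where the denominator vanishes. In the part with
$T_1$, we eliminate $|\vx'-\vy'|$ instead. With $\tau=t-y'^0$ and
$x'=(t,\vy'+|\tau|\omega)$, this leads to
\begin{equation}\label{eq:Q}
(Q\psi)(x,y')=2\pi\int_0^{x^0}dt\;|\tau|\int d\sigma(\omega)\;T_1(x-x')\,\psi(x',y').
\end{equation}

\paragraph{Definition of $A_0$, $A_1$, $A_2$ and $A_{12}$.}
We set
\begin{align}
(A_0\psi)(x,y)&=\frac{\lambda}{4\pi}\int_0^{y^0}ds\;s\int d\sigma(\eta)\;
 (P\psi)\big(x,y+s(-1,\eta)\big),\label{eq:A0}\\
(A_1\psi)(x,y)&=\frac{\lambda}{4\pi}\int_0^{y^0}ds\;s\int d\sigma(\eta)\;
 (Q\psi)\big(x,y+s(-1,\eta)\big),\label{eq:A1}\\
(A_{12}\psi)(x,y)&=\frac{\lambda}{4\pi}\int_{\HM}d^4y'\;T_2(y-y')\,(Q\psi)(x,y').
 \label{eq:A12}
\end{align}
The operator $A_2$ is $A_1$ with the two particles exchanged. With
$A=A_0+A_1+A_2+A_{12}$, the meaning of \eqref{eq:inteq} is
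\begin{equation}\label{eq:abstract}
\psi=\psi^\free+A\psi .
\end{equation}

These are the operators defined on test functions in \cite[Sec.~2]{LN20}.\footnote{We
correct three evident misprints there: a surplus factor $1/\sqrt{x^2}$ in $G^\ret$, the
center of the ball of integration in $A_0$ after the shift of variables, and
$\cos\vartheta$ in place of $\sin\vartheta$ in the surface element of $A_{12}$.}
For $A_0$, the indicator functions in that paper spell out the condition $0<r<x^0$. For
$A_1$, use polar coordinates for $\vx'-\vy'$ and for $\vy'-\vy$; the two summands there
correspond to the two signs of $\tau$. For $A_{12}$, integrate over $\vy'$ in place of
$\vx'=\vy'+|\tau|\omega$.

\paragraph{The Banach space.}
For a continuous $g:[0,\infty)\to(0,\infty)$, let $\XX_g$ be the Banach space of Borel
functions on $(\HM)^2$ with
\[
\|\psi\|_g=\sup_{x,y\in\HM}\frac{|\psi(x,y)|}{g(x^0)g(y^0)}<\infty .
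\]
We use functions rather than equivalence classes because $A$ evaluates $\psi$ on the null
set $(x'-y')^2=0$. The space $\BB_g$ of \cite{LN20} is the completion of the Schwartz
space $\mathcal S$ of $(\HM)^2$ in the corresponding essential supremum norm. The two norms
agree on continuous functions. Hence $\BB_g$ is a closed subspace of $\XX_g$, and its
elements are continuous.

\section{Results}\label{sec:results}

\subsection{The two-particle case}

For $n\geq1$, denote the $n$-fold integral of $g$ by
\begin{equation}\label{eq:gn}
g_n(t)=\int_0^t ds\;\frac{s^{n-1}}{(n-1)!}\,g(t-s),\qquad\text{so that}\qquad
g_{n+1}(t)=\int_0^t ds\;g_n(s).
\end{equation}

\begin{theorem}[Pointwise bounds]\label{thm:bounds}
Let $g\geq0$ be continuous, and let $\psi$ be a Borel function with
$|\psi(x,y)|\leq g(x^0)g(y^0)$ everywhere. Then the integrals defining the four operators
converge absolutely, they define Borel functions, and for all $x,y\in\HM$
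\begin{align}
|A_0\psi|(x,y)&\leq\frac{\lambda}{16\pi}\,g_1(x^0)\,g_1(y^0),\label{eq:b0}\\
|A_k\psi|(x,y)&\leq\frac{\lambda m_k^2}{16\pi}\,g_2(x^0)\,g_2(y^0)\qquad(k=1,2),
 \label{eq:b1}\\
|A_{12}\psi|(x,y)&\leq\frac{\lambda m_1^2m_2^2}{16\pi}\,g_2(x^0)\,g_4(y^0).\label{eq:b12}
\end{align}
\end{theorem}

Only one property of the weight is needed to turn these bounds into a contraction.

\begin{theorem}[Existence for general weights]\label{thm:weights}
Let $g>0$ be continuous with $g_1\leq\kappa g$ for a constant $\kappa$. Then the four
operators are bounded on $\XX_g$, with
\[
\|A_0\|\leq\frac{\lambda\kappa^2}{16\pi},\qquad
\|A_k\|\leq\frac{\lambda m_k^2\kappa^4}{16\pi},\qquad
\|A_{12}\|\leq\frac{\lambda m_1^2m_2^2\kappa^6}{16\pi}.
\]
If
\begin{equation}\label{eq:q}
\frac{\lambda\kappa^2}{16\pi}\,(1+m_1^2\kappa^2)(1+m_2^2\kappa^2)<1,
\end{equation}
then for each $\psi^\free\in\XX_g$, Eq.~\eqref{eq:abstract} has exactly one solution in
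$\XX_g$.
\end{theorem}

The main result follows by inserting the weight of \cite{LN20}.

\begin{theorem}[Existence of dynamics for arbitrary masses]\label{thm:main}
Let $\alpha>0$ and $g(t)=(1+\alpha t^2)e^{\alpha t^2/2}$. Then, on $\XX_g$,
\begin{equation}\label{eq:new}
\|A_0\|\leq\frac{\lambda}{64\pi\alpha},\qquad
\|A_k\|\leq\frac{\lambda m_k^2}{256\pi\alpha^2}\quad(k=1,2),\qquad
\|A_{12}\|\leq\frac{\lambda m_1^2m_2^2}{1024\pi\alpha^3}.
\end{equation}
For each $\psi^\free\in\XX_g$, in particular for each $\psi^\free\in\BB_g$,
Eq.~\eqref{eq:abstract} has exactly one solution in $\XX_g$. No condition on $\alpha$ is
required.
\end{theorem}

\paragraph{Remarks.}
\begin{enumerate}
\item \textit{Comparison.} The bounds \eqref{eq:new} are smaller than those in
\eqref{eq:old} by the factors $2$, $80$ and $12.8$.
\item \textit{Exponential growth.} The weight $e^{\gamma t}$ satisfies the hypothesis of
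Thm.~\ref{thm:weights} with $\kappa=1/\gamma$, and \eqref{eq:q} holds for large $\gamma$.
So a bounded $\psi^\free$ leads to a solution of at most exponential growth, whatever the
masses. In \cite[Thm.~3.2]{LN20} this was obtained for $m_1=m_2=0$.
\item \textit{Initial data.} By Thm.~\ref{thm:bounds}, the solution agrees with
$\psi^\free$ whenever $x^0=0$ or $y^0=0$.
\end{enumerate}

\subsection{On the choice of the Banach space}

Let $\Omega=\{(x,y)\in(\HM)^2:x\neq y\}$. Let $\Cg_g$ be the space of continuous functions
on $\Omega$ for which $\|\psi\|_g$, taken over $\Omega$, is finite. On $\Cg_g$ the supremum
equals the essential supremum. Thus $\Cg_g$ is a closed subspace of the weighted $L^\infty$
space, it carries exactly the norm of \cite{LN20}, and it contains $\BB_g$.

The operators are defined on $\Cg_g$, because values of $\psi$ at $x'=y'$ never
contribute. Indeed, in \eqref{eq:P} they would require $b^2=0$, and in \eqref{eq:Q} they
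would require $\tau=0$.

\begin{theorem}[Continuity of solutions]\label{thm:space}
\leavevmode
\begin{enumerate}
\item[(a)] Thms.~\ref{thm:weights} and \ref{thm:main} hold with $\Cg_g$ in place of
$\XX_g$.
\item[(b)] There is a $\psi\in\mathcal S$ such that $A_0\psi$ does not agree almost
everywhere with any continuous function on $(\HM)^2$. Hence $A_0$ does not preserve
$\BB_g$. Moreover, let $g$ be as in Thm.~\ref{thm:main}, $m_1=m_2=0$ and
$\lambda/(32\pi\alpha)<1$. Then for some $\psi^\free\in\BB_g$,
Eq.~\eqref{eq:abstract} has no solution in $\BB_g$.
\end{enumerate}
\end{theorem}

By (b), \cite[Thm.~3.3]{LN20} cannot hold if $\BB_g$ is read literally as the completion of
$\mathcal S$. By (a), all of its assertions hold once $\BB_g$ is replaced by $\Cg_g$. A
larger space also appears to be what was intended: a remark in \cite[Sec.~2]{LN20} counts
bounded free solutions as members of $\BB_g$, although the completion only contains
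functions which vanish at spatial infinity.

\subsection{$N$ particles and a cosmological example}

The two extensions in \cite[Thms.~3.4 and 3.5]{LN20} follow in the same way. For $N$
particles, define $\XX_g^{(N)}$ on $(\HM)^N$ with the weight $g(x_1^0)\cdots g(x_N^0)$. Let
$A^{(ij)}$ be the operator $A$ with masses $m_i,m_j$, acting on the variables $x_i,x_j$.

\begin{corollary}[$N$ particles]\label{cor:N}
For $g$ as in Thm.~\ref{thm:main}, each $A^{(ij)}$ is bounded on $\XX_g^{(N)}$ by the sum of
the four bounds \eqref{eq:new} for the masses $m_i,m_j$. For each
$\psi^\free\in\XX_g^{(N)}$, the equation $\psi=\psi^\free+\sum_{i<j}A^{(ij)}\psi$ has
exactly one solution in $\XX_g^{(N)}$.
\end{corollary}

For massless particles on a flat FLRW spacetime with continuous scale function $a\geq0$, a
conformal rescaling \cite[Sec.~3.3]{LN20} gives the equation
$\chi=\chi^\free+\widetilde A_0\chi$, where
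$\widetilde A_0\chi=A_0\big(a(x^0)a(y^0)\chi\big)$.

\begin{corollary}[Flat FLRW spacetime]\label{cor:flrw}
Let $\gamma>0$ and $g(t)=\exp\big(\gamma\int_0^ta(s)\,ds\big)$. Then
$\|\widetilde A_0\|\leq\lambda/(16\pi\gamma^2)$ on $\XX_g$. If $16\pi\gamma^2>\lambda$, the
equation has exactly one solution in $\XX_g$ for each $\chi^\free\in\XX_g$.
\end{corollary}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:bounds}}\label{sec:pf1}

Newton's shell theorem says that for $\rho>0$ and $\vz\in\R^3$,
\begin{equation}\label{eq:newton}
\rho\int\frac{d\sigma(\omega)}{|\vz-\rho\omega|}
=\frac{\rho}{2}\int_{-1}^1\frac{dw}{\sqrt{|\vz|^2+\rho^2-2\rho|\vz|w}}
=\frac{\rho}{\max(\rho,|\vz|)}\leq1 .
\end{equation}
All estimates below are made with absolute values inside the integrals, and all integrands
are jointly Borel. They therefore also prove absolute convergence and, by Fubini's theorem,
measurability.

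\paragraph{The massless term.}
Let $\vb\neq0$ and $b^2\neq0$, and write $\vb\cdot\omega=|\vb|w$. Under $\sigma$, the
variable $w$ has the distribution $\frac12dw$ on $[-1,1]$. The map
$w\mapsto r=b^2/\big(2(b^0+|\vb|w)\big)$ is injective, and
\begin{equation}\label{eq:subst}
\frac{|b^2|}{4(b^0+|\vb|w)^2}\,\frac{dw}{2}=\frac{|dr|}{4|\vb|}.
\end{equation}
Whatever the range of $r$ may be, only the part in $(0,x^0)$ contributes to \eqref{eq:P}.
Hence
\begin{equation}\label{eq:Pbound}
|P\psi|(x,y')\leq\frac{g(y'^0)}{4|\vb|}\int_0^{x^0}dr\;g(x^0-r)
=\frac{g_1(x^0)\,g(y'^0)}{4|\vx-\vy'|}.
\end{equation}
This also holds for $b^2=0$, where $P\psi=0$. The case $\vb=0$ concerns only a null set in
\eqref{eq:A0}. Inserting \eqref{eq:Pbound} there and using \eqref{eq:newton} proves
\eqref{eq:b0}:
\[
|A_0\psi|(x,y)\leq\frac{\lambda}{16\pi}\,g_1(x^0)\int_0^{y^0}ds\;g(y^0-s)\;
s\int\frac{d\sigma(\eta)}{|\vx-\vy-s\eta|}
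\leq\frac{\lambda}{16\pi}\,g_1(x^0)\,g_1(y^0).
\]

\paragraph{The mass terms.}
In \eqref{eq:Q} we use \eqref{eq:tail} together with
$H(x^0-t-|\vx-\vx'|)\leq(x^0-t)/|\vx-\vx'|$. Since $\vx-\vx'=\vb-|\tau|\omega$, Newton's
theorem applies again:
\begin{equation}\label{eq:Qbound}
|Q\psi|(x,y')\leq\frac{m_1^2}{4}\,g(y'^0)\int_0^{x^0}dt\;(x^0-t)\,g(t)\;
|\tau|\int\frac{d\sigma(\omega)}{\big|\vb-|\tau|\omega\big|}
\leq\frac{m_1^2}{4}\,g_2(x^0)\,g(y'^0).
\end{equation}
The right-hand side does not depend on $\vy'$. So the remaining integrals in \eqref{eq:A1}
and \eqref{eq:A12} are, by \eqref{eq:gn} and \eqref{eq:tail},
\begin{align*}
\int_0^{y^0}ds\;s\,g(y^0-s)&=g_2(y^0),\\
\int_{\HM}d^4y'\;|T_2(y-y')|\,g(y'^0)
&\leq\frac{m_2^2}{8\pi}\int_0^{y^0}ds\;\frac{4\pi s^3}{3}\,g(y^0-s)=m_2^2\,g_4(y^0).
\end{align*}
This proves \eqref{eq:b1} for $k=1$ and \eqref{eq:b12}. Exchanging the particles gives
$k=2$. \qed

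\subsection{Proof of Theorems \ref{thm:weights} and \ref{thm:main}}\label{sec:pf2}

Integrating $g_1\leq\kappa g$ repeatedly gives $g_n\leq\kappa^ng$. The norm bounds of
Thm.~\ref{thm:weights} thus follow from Thm.~\ref{thm:bounds}. Their sum is the left-hand
side of \eqref{eq:q}. If it is less than one, the Neumann series inverts $1-A$. This proves
Thm.~\ref{thm:weights}.

For $g(t)=(1+\alpha t^2)e^{\alpha t^2/2}$ we have
\[
g_1(t)=te^{\alpha t^2/2}=\frac{t}{1+\alpha t^2}\,g(t)\leq\frac{g(t)}{2\sqrt\alpha}.
\]
Taking $\kappa=1/(2\sqrt\alpha)$ gives \eqref{eq:new}. It also gives unique solvability
under the condition of \cite{LN20}, which implies \eqref{eq:q}.

To remove that condition, let $\gamma>0$ and $h(t)=g(t)\,e^{\gamma\min(t,\gamma/\alpha)}$.
Then $\XX_h=\XX_g$, with equivalent norms. For $t\leq\gamma/\alpha$, the monotonicity of $g$
gives $h_1(t)\leq g(t)e^{\gamma t}/\gamma=h(t)/\gamma$. For $t\geq\gamma/\alpha$, we have
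$h_1(t)\leq e^{\gamma^2/\alpha}g_1(t)\leq h(t)/(\alpha t)\leq h(t)/\gamma$. Hence
Thm.~\ref{thm:weights} applies to $h$ with $\kappa=1/\gamma$, and \eqref{eq:q} holds for
large $\gamma$. \qed

\subsection{Proof of Theorem \ref{thm:space}}\label{sec:pf3}

\paragraph{Part (a).}
The norm bounds are already known, so it suffices to show that the four operators preserve
continuity on $\Omega$. By symmetry we may leave out $A_2$. Let $\psi\in\Cg_g$ and
$U=\{(x,y'):b^2\neq0,\ \vb\neq0\}$.

First, $P\psi$ and $Q\psi$ are continuous on $U$ by dominated convergence. The integrand of
\eqref{eq:P} equals $r^2|b^2|^{-1}1_{0<r<x^0}\,\psi$, so it is locally bounded on $U$,
uniformly in $\omega$. It is continuous at a given point of $U$ unless $r=x^0$, which
excludes at most a circle of directions $\omega$. The integrand of \eqref{eq:Q} is locally
bounded as well. It is continuous at a given point of $U$ unless $t=x^0$, $\tau=0$ or
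\[
0=(x-x')^2=b^2-2\tau b^0+2|\tau|\,\vb\cdot\omega .
\]
As $b^2\neq0$, this excludes finitely many $t$ for each $\omega$.

Now let $(x_n,y_n)\to(x,y)\in\Omega$ and put $z=x-y\neq0$. For $y'=y+s(-1,\eta)$ we have
\[
b^2=z^2+2s(z^0+\vz\cdot\eta),\qquad\vb=\vz-s\eta .
\]
Both are nonzero for almost all $(s,\eta)$. Likewise, $b=z+v$ satisfies $b^2\neq0$ and
$\vb\neq0$ for almost all $v=y-y'\in\R^4$. Therefore the integrands of
\eqref{eq:A0}--\eqref{eq:A12}, as functions of $(s,\eta)$ or of $v$ and extended by zero,
converge almost everywhere. They are supported in a fixed bounded set.

For $A_1$ and $A_{12}$ they are uniformly bounded by \eqref{eq:Qbound}, and dominated
convergence applies. For $A_0$, by \eqref{eq:Pbound}, they are dominated by
$F_n=C\,1_{s<L}\,s/|\vx_n-\vy_n-s\eta|$ with constants $C,L$. These majorants converge
almost everywhere. By \eqref{eq:newton}, their integrals
$C\int_0^Lds\;s/\max(s,|\vx_n-\vy_n|)$ converge to the integral of the limit. The dominated
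convergence theorem remains valid for such a sequence of majorants \cite{P60}, and it
gives $(A_0\psi)(x_n,y_n)\to(A_0\psi)(x,y)$.

\paragraph{Part (b).}
Choose $\psi\in\mathcal S$ with $\psi(x,y)=x^0-y^0$ for $x^0,y^0,|\vx|,|\vy|\leq2$. We
evaluate $A_0\psi$ at $x=(1+\varepsilon,\mathbf 0)$, $y=(1,\mathbf 0)$, where
$0<|\varepsilon|<1$. Here $b^0=\varepsilon+s$ and $|\vb|=s$. In the substitution
\eqref{eq:subst}, a value $r>0$ comes from some $w\in(-1,1)$ exactly if
$|b^2-2rb^0|<2rs$, that is, if $0<\varepsilon(\varepsilon+2s-2r)<4rs$. Consequently,
\[
(A_0\psi)(x,y)=\frac{\lambda}{16\pi}\int_0^1ds\int_0^{1+\varepsilon}dr\;
(\varepsilon+s-r)\;1_{0<\varepsilon(\varepsilon+2s-2r)<4rs}.
\]
As $\varepsilon\to0^\pm$, the indicator tends to $1_{\pm(s-r)>0}$ almost everywhere, so
$(A_0\psi)(x,y)\to\pm\lambda/(96\pi)$. A continuous function which agrees with $A_0\psi$
almost everywhere would, by (a), agree with it on all of $\Omega$. The two different limits
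rule this out.

Under the assumptions of the last claim, $A=A_0$, and $\|A_0\|<\frac12$ on $\Cg_g$ by
\eqref{eq:new}. Thus $R=(1-A_0)^{-1}$ satisfies $\|1-R\|<1$. If \eqref{eq:abstract} had a
solution in $\BB_g$ for all $\psi^\free\in\BB_g$, then $R$ would preserve the closed
subspace $\BB_g$. So would $1-A_0=\sum_{n\geq0}(1-R)^n$, a contradiction. \qed

\subsection{Proof of Corollaries \ref{cor:N} and \ref{cor:flrw}}

For Cor.~\ref{cor:N}, apply Thm.~\ref{thm:bounds} to $A^{(ij)}$ with the other variables
held fixed. With the weight $g$ this gives the stated norm bound. With the equivalent
weight $h$ of Sec.~\ref{sec:pf2}, it gives $\sum_{i<j}\|A^{(ij)}\|<1$ for large $\gamma$.

For Cor.~\ref{cor:flrw}, apply \eqref{eq:b0} with $ag$ in place of $g$, and note that
$(ag)_1=(g-1)/\gamma\leq g/\gamma$. In both cases the Neumann series finishes the proof.
\qed

\section{Conclusions}\label{sec:concl}

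The solvability of \eqref{eq:inteq} rests on two elementary facts, the substitution
\eqref{eq:subst} and Newton's theorem \eqref{eq:newton}. Together they bound the singular
operator by a product of ordinary Volterra integrals in the two times. The exact shape of
the intersection of the light cones plays no role in this bound. It matters only for finer
properties, such as the discontinuity at coinciding points.

Our argument takes absolute values throughout. It therefore does not address the
$L^2$-based estimates or the Dirac particles with singular interaction which were raised as
open problems in \cite{LN20}. In the latter case the Green's functions contain derivatives
of delta distributions, and it seems likely that the discontinuity found in
Thm.~\ref{thm:space} will have to be taken into account.

\end{document}
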